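\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathcal K}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\title[Generalized EGZ Constants in Arbitrary Rank]{Generalized Erd\H{o}s--Ginzburg--Ziv Constants for finite abelian $p$-groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite abelian $p$-group with exponent $q$ and Davenport constant $\mathsf D(G)$. We write $\mathsf s_{kq}(G)$ for the least length that forces a sequence over $G$ to contain $kq$ terms with sum zero. We prove that
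\[
\mathsf s_{kq}(G)=kq+\mathsf D(G)-1\qquad\text{whenever}\qquad kq\ge \mathsf D(G)-1+q/p,
\]
with no restriction on the prime or on the rank. This determines the threshold in the conjecture of Gao, Han, Peng and Sun to within one for every $p$-group, and exactly for every elementary abelian group. It also gives Kubertin's conjectured formula $\mathsf s_{kq}(C_q^r)=(k+r)q-r$ for all $k\ge r+1$, and for $k=r$ when $q\le pr$. These results follow from a theorem on subsequences with an arbitrary prescribed sum, in which the term $q/p$ is best possible. The proof combines a division argument for polynomials on the Boolean cube with a vanishing theorem for complexes of Koszul type.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an additive finite abelian group of exponent $n$. A sequence $S=a_1\bdot\ldots\bdot a_N$ over $G$ is a finite unordered list of elements, possibly with repetitions, and it is zero-sum if its terms add up to $0$. The Davenport constant $\mathsf D(G)$ is the least length that forces a nonempty zero-sum subsequence. For $k\ge1$, the generalized Erd\H{o}s--Ginzburg--Ziv constant $\mathsf s_{kn}(G)$ is the least length that forces a zero-sum subsequence with exactly $kn$ terms. The name comes from the theorem $\mathsf s_n(C_n)=2n-1$ of \cite{EGZ}.

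Adjoining $kn-1$ zeros to a longest zero-sum free sequence shows that
\begin{equation}\label{eq:lower}
\mathsf s_{kn}(G)\ge kn+\mathsf D(G)-1.
\end{equation}
Equality holds when $kn\ge|G|$ by a theorem of Gao \cite{Gao}, and it fails when $kn<\mathsf D(G)$ by an observation of Gao and Thangadurai \cite{GT}. Let $\ell(G)$ be the least $t$ such that equality holds for all $k\ge t$. Gao, Han, Peng and Sun \cite{GHPS} conjectured that $\ell(G)=\lceil\mathsf D(G)/n\rceil$. For a $p$-group $G=\bigoplus_jC_{q_j}$, Olson's theorem \cite{Olson} states that $\mathsf D(G)=1+\sum_j(q_j-1)$, so their conjecture contains the following one of Kubertin \cite{Kubertin}.

\begin{conjecture}\label{conj:K}
If $q$ is a prime power and $k\ge r$, then $\mathsf s_{kq}(C_q^r)=(k+r)q-r$.
\end{conjecture}

Conjecture~\ref{conj:K} is known for $q=2$; see Sidorenko \cite{Sidorenko}. It is also known for $r\le3$, the last cases being due to H.~Zhang and S.~Zhang \cite{ZZ}. For a $p$-group of exponent $q$, put $\kappa=\lceil\mathsf D(G)/q\rceil$. Then $\ell(G)=\kappa$ if $\kappa\le4$ and $p\ge2\kappa-1$ \cite{HZ18,Grynkiewicz}. In higher rank, He \cite{He} proved $\ell(G)\le p+\kappa$ for $p$ large in terms of $\kappa$, and Grynkiewicz \cite{Grynkiewicz} proved $\ell(G)\le\kappa(\kappa-1)/2+1$ for $p>\kappa(\kappa-1)$.

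We show that $\ell(G)\le\kappa+1$ for every prime and every rank.

\begin{theorem}\label{thm:pgroup}
Let $G$ be a finite abelian $p$-group of exponent $q>1$. Then
\[
\mathsf s_{kq}(G)=kq+\mathsf D(G)-1\qquad\text{whenever}\qquad kq\ge\mathsf D(G)-1+\frac qp .
\]
In particular $\ell(G)\in\{\kappa,\kappa+1\}$, and $\ell(G)=\kappa$ if $G$ is elementary abelian. In all cases, $\mathsf s_{\kappa q}(G)\le\kappa q+\mathsf D(G)-1+q/p$.
\end{theorem}

This is a special case of a statement about arbitrary sums. Let $\Sigma_j(S)$ be the set of sums of the $j$-term subsequences of $S$.

\begin{theorem}\label{thm:target}
Let $G$ be a finite abelian $p$-group of exponent $q>1$, and put $d=\mathsf D(G)-1$. Let $S$ be a sequence over $G$ of length $N$, and let $L$ be an integer with
\begin{equation}\label{eq:range}
\min\{L,N-L\}\ge d,\qquad\max\{L,N-L\}\ge d+\frac qp .
\end{equation}
Then $\Sigma_j(S)\subset\Sigma_L(S)$ for every $j\equiv L\pmod q$.

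For every prime power $q$, the conclusion fails for some group of exponent $q$ and some sequence with $L=N-L=d+q/p-1$.
\end{theorem}

For homocyclic groups we obtain the following.

\begin{theorem}\label{thm:homocyclic}
Let $r\ge1$ and let $q$ be a power of the prime $p$. Then
\[
\mathsf s_{kq}(C_q^r)=(k+r)q-r
\]
for every $k\ge r+1$, and also for $k=r$ if $q\le pr$. In particular, Conjecture~\ref{conj:K} holds whenever $q$ is prime. Moreover, for all $n\ge2$ and $k\ge r+1$,
\[
\mathsf s_{kn}(C_n^r)=(k+r)n+O_r\Bigl(\frac n{\log n}\Bigr).
\]
\end{theorem}

We do not settle Conjecture~\ref{conj:K} for the single multiplier $k=r$ when $q>pr$. There we obtain only $\mathsf s_{rq}(C_q^r)\le2rq-r+q/p$. Thus our results contain the theorem of \cite{ZZ} on $\mathsf s_{4\cdot3^n}(C_{3^n}^3)$, but give its theorem on $\mathsf s_{3\cdot2^n}(C_{2^n}^3)$ only for $n\le2$. By the last part of Theorem~\ref{thm:target}, a proof of the remaining case must use that the group is homocyclic or that the prescribed sum is zero.

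The idea of the proof is as follows. Consider a polynomial of least degree on $\{0,1\}^N$ that is supported on the subsequences with a given sum. If none of them has length $L$, we divide the polynomial by $(\sum x_i-L)/q$ and obtain one of smaller degree. The difficulty is that, modulo $p$, the divisor also vanishes at other lengths. We show that the resulting error can be corrected, unless the subsums of some subsequence fill a subgroup, in which case the length can be adjusted directly.

Both alternatives come from one vanishing theorem, Theorem~\ref{thm:vanishing}. Its proof uses ideas from modular representation theory: the reduction to rank one in Dade's lemma \cite{Dade}, the one-parameter subgroups of \cite{SFB}, and vanishing lines as in \cite{MW}. The closest combinatorial results known to us concern additive bases. Yu \cite{Yu} proved, by studying annihilators in $\F_3[y_1,\dots,y_N]/(y_i^2)$, that the subsums of any four bases cover $\F_3^r$. Keevash and Zhou have each recently proved that $2(p-1)$ bases suffice in $\F_p^r$; see \cite{AB} and the account in \cite{WP}. Proposition~\ref{prop:cover} is a weighted statement of the same kind, with the same factor two, for groups of higher exponent. We do not use those results.

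Section~\ref{sec:prelim} collects the tools and states the vanishing theorem, which is proved in Section~\ref{sec:vanishing}. Section~\ref{sec:target} contains the proof of Theorem~\ref{thm:target}. The other two theorems are deduced in Section~\ref{sec:consequences}.

\section{Notation and preliminary results}\label{sec:prelim}

Throughout, $p$ is a prime, $\F=\F_p$ and $[N]=\{1,\dots,N\}$. We write $\sigma(S)$ for the sum of $S$, and $a^{[m]}$ for $m$ copies of $a$. Subsequences of $S=a_1\bdot\ldots\bdot a_N$ correspond to points $x\in\{0,1\}^N$, and $w=\sum_ix_i$ is the length. We abbreviate $\prod_{i\in I}x_i$ to $x_I$, and likewise for other variables.

The degree of a function $\{0,1\}^N\to\F$ is that of its multilinear representative. Only the zero function has negative degree. The associated graded algebra is $\F[y_1,\dots,y_N]/(y_1^2,\dots,y_N^2)$. For integers $c_0,\dots,c_N$ we have
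\[
(1+t)^{c_0+\sum c_ix_i}=(1+t)^{c_0}\prod_{i=1}^N\bigl(1+x_i((1+t)^{c_i}-1)\bigr).
\]
Hence $\binom{c_0+\sum c_ix_i}{m}$ has degree at most $m$, and its part of degree $m$ is
\begin{equation}\label{eq:leading}
\sum_{|I|=m}c_Iy_I .
\end{equation}

A function $h\colon\Z\to\F$ has degree at most $t$ if it is a linear combination of the functions $\binom mi$ with $i\le t$. This notion is invariant under translation, and such a function is zero if it vanishes at $t+1$ consecutive integers. We use Lucas' theorem in the form
\begin{equation}\label{eq:lucas}
\binom{Pm+m_0}{Pi+i_0}\equiv\binom mi\binom{m_0}{i_0}\pmod p,
\end{equation}
where $P$ is a power of $p$, $m\in\Z$, $i\ge0$ and $0\le m_0,i_0<P$. In particular, if $h$ has degree at most $t$, then $m\mapsto h(c+Pm)$ has degree at most $\lfloor t/P\rfloor$.

The monomials in the next lemma are the standard monomials of Heged\H{u}s and R\'onyai \cite{HR}. Let $\mathcal B$ be the family of sets $\{i_1<\dots<i_j\}\subset[N]$ with $i_t\ge2t$ for all $t$. By the ballot theorem, it has $\binom Nj-\binom N{j-1}$ members of size $j\le N/2$.

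\begin{lemma}\label{lem:ballot}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The functions $x_I$ with $I\in\mathcal B$ and $|I|\le\min\{m,N-m\}$ are linearly independent on the layer $w=m$.
\item Let $n\le N/2$ and $L\in\Z$. The functions $x_I\binom{w-L}i$ with $I\in\mathcal B$ and $|I|+i\le n$ form a basis of the functions of degree at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $I=\{i_1<\dots<i_j\}$ be one of these sets. Choose distinct indices $i_t'\notin I$ with $i_t'<i_t$, and a set $Y$ of $m-j$ further indices. Take the alternating sum over the $2^j$ points whose support consists of $Y$ and one index from each pair $\{i_t,i_t'\}$. This functional is nonzero on $x_I$. If $|J|\le j$, it vanishes on $x_J$ unless $J$ is a transversal of the pairs, and a transversal other than $I$ has a smaller sum of elements than $I$. Independence follows by triangularity.

(ii) The number of functions is $\sum_{m\le n}\binom Nm$, so it suffices to prove independence. Suppose that $\sum_Ix_Ih_I(w)=0$ with $\deg h_I\le n-|I|$, and take a largest $I$ with $h_I\ne0$. By (i), $h_I$ vanishes on the interval $[|I|,N-|I|]$, which contains more than $n-|I|$ integers. This is a contradiction.
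\end{proof}

We next describe the graded algebras that replace the group ring. Let $K$ be a perfect field of characteristic $p$. A \emph{weighted system} on a finite set $\Omega$ is a finite-dimensional commutative Hopf algebra $R$ over $K$, graded by nonnegative real numbers, together with algebra generators $z_i$ ($i\in\Omega$) that are primitive and homogeneous of degrees $\omega_i>0$. Primitive means that the coproduct of $z_i$ is $z_i\otimes1+1\otimes z_i$. Some $z_i$ may be zero. For $T\subset\Omega$, we use the following notation:
\begin{itemize}[leftmargin=2em]
\item $\omega(T)=\sum_{i\in T}\omega_i$, and $A_T=K[y_i:i\in T]/(y_i^2)$ with $\deg y_i=\omega_i$;
\item $R_T$ is the weighted system on $T$ generated by the $z_i$ with $i\in T$, and $\delta(T)$ is its top degree;
\item $\g_T$ is the span of the elements $z_i^{p^b}$ with $i\in T$ and $b\ge0$.
\end{itemize}
Put $A=A_\Omega$ and $\g=\g_\Omega$. Let $E=R^*$ be the dual algebra, where a linear form on the component of degree $\beta$ has degree $\beta$. Since the $z_i$ are primitive, the map
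\[
\iota\colon E\longrightarrow A,\qquad\iota(u)=\sum_{I\subset\Omega}u(z_I)\,y_I,
\]
is a homomorphism of graded algebras. We let $E$ act on $A$ through $\iota$. A \emph{frame} is a family of homogeneous elements $u_1,\dots,u_n\in E$ that restricts to a basis of $\g^*$. Unless stated otherwise, we order it so that the degrees satisfy $\beta_1\le\dots\le\beta_n$. The following facts are standard \cite{MM}.

\begin{lemma}\label{lem:hopf}
Let $u_1,\dots,u_n$ be a frame, and let $\pi_1,\dots,\pi_n$ be the dual basis of $\g$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The monomials in the $\pi_j$ with exponents less than $p$ form a basis of $R$, so $\delta(\Omega)=(p-1)\sum_j\beta_j$. A linear map from $\g$ to a commutative algebra extends to a homomorphism on $R$ if it commutes with $p$th powers.
\item $E=K[u_1,\dots,u_n]/(u_1^p,\dots,u_n^p)$, and every primitive element of $R$ lies in $\g$.
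\item A homogeneous linear form on $\g$ that vanishes on $\g_T$ extends to a homogeneous $u\in E$ with $\iota(u)\in A_{\Omega\setminus T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\pi_j^p$ lies in $\g$, and these relations show that the monomials in (i) span $R$. To evaluate a product of linear forms of positive degree on a product of primitive elements, one distributes the primitive factors among the forms in all ways that give each form at least one factor. Hence $u^m(\pi^{m'})=0$ when $|m|\ge|m'|$ and $m\ne m'$, while $u^m(\pi^m)=\prod_jm_j!$. So the monomials with exponents less than $p$ form bases of both $R$ and $E$, and the relations above present $R$. The same rule gives $u_j^p=0$, since cyclic permutation acts freely on the distributions. A primitive element annihilates all products of forms of positive degree, so it lies in $\g$.

For (iii), choose the $\pi_j$ to include a basis of $\g_T$. The ideal $\g_TR$ is spanned by the basis monomials that involve this smaller basis. Extend the given form by zero on all basis monomials other than the $\pi_j$.
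\end{proof}

Our examples arise as follows. Let $H$ be a finite abelian $p$-group generated by elements $b_i$ ($i\in\Omega$), and let $\omega_i>0$. Filter $\F[H]$ by the spaces
\[
F^c=\operatorname{span}\Bigl\{\prod_i(X^{b_i}-1)^{m_i}:\ \sum_i\omega_im_i\ge c\Bigr\}.
\]
For $\zeta=X^h-1$, the coproduct of $\zeta$ is $\zeta\otimes1+1\otimes\zeta+\zeta\otimes\zeta$. Therefore the associated graded algebra is a weighted system, with $z_i$ the class of $X^{b_i}-1$ in degree $\omega_i$, and the leading form of $X^h-1$ is primitive for every $h\ne0$. We call it the \emph{system of $(b_i)$ with weights $\omega$}.

We shall use the following form of the acyclicity argument of Peskine and Szpiro \cite{PS}.

\begin{lemma}\label{lem:depth}
Let $C$ be a bounded cochain complex of finite free modules over a regular ring, and let $H^m(C)$ be its lowest nonzero cohomology module. If $\mathfrak p$ is a minimal prime in the support of $H^m(C)$, of height $h$, then the fiber of $C$ at $\mathfrak p$ has nonzero cohomology in degree $m-h$.
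\end{lemma}

\begin{proof}
Localize at $\mathfrak p$, so that $H^m(C)$ has finite length, and let $s_1,\dots,s_h$ be a regular system of parameters. The lowest nonzero cohomology of $C/s_1C$ lies in degree $m-1$ and is the kernel of $s_1$ on $H^m(C)$. This module again has finite length. Repeat with $s_2,\dots,s_h$.
\end{proof}

Now fix a weighted system over $\F$ and a frame. Let $\Lambda$ be the exterior algebra on $\xi_1,\dots,\xi_n$, and let $\partial_j$ be the contraction dual to $\xi_j$. For $0\le l\le n$, put
\[
C_l=A\otimes\Lambda\otimes\bigotimes_{j\le l}\F[v_j]\otimes\bigotimes_{j>l}\bigl(\F[v_j^{\pm1}]/\F[v_j]\bigr),
\qquad
D=\sum_{j=1}^n\bigl(u_j\xi_j+v_ju_j^{p-1}\partial_j\bigr).
\]
Then $D^2=\sum_jv_ju_j^p=0$. The complex $C_n$ comes from Tate's resolution \cite{Tate} and computes $\operatorname{Ext}_E(\F,A)$. We assign bidegrees $(c,g)$ by
\[
y_i:(0,\omega_i),\qquad\xi_j:(1,-\beta_j),\qquad v_j:(2,-p\beta_j),
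\]
except that in a factor with $j>l$ the element $v_j^{-m}$ has bidegree $(1-2m,mp\beta_j)$. Then $D$ has bidegree $(1,0)$. For $l\ge1$, let $\widehat C_l=C_l[v_l^{-1}]$. Since $\widehat C_l/C_l$ is $C_{l-1}$ with $c$ shifted by one, there are $A$-linear exact sequences
\begin{equation}\label{eq:les}
H^{c-1,g}(\widehat C_l)\longrightarrow H^{c,g}(C_{l-1})\longrightarrow H^{c,g}(C_l)\longrightarrow H^{c,g}(\widehat C_l).
\end{equation}
The complex $C_n$ lives in degrees $c\ge0$, and $C_0$ lives in degrees $c\le0$. Moreover,
\begin{equation}\label{eq:H0}
H^0(C_0)=\bigl(A/(u_1,\dots,u_n)A\bigr)\cdot\prod_j\xi_jv_j^{-1},
\end{equation}
where the last monomial has bidegree $(0,\delta(\Omega))$.

Put $\theta_l=p\beta_l/2$, with $\theta_0=0$ and $\theta_{n+1}=\infty$. Call $T\subset\Omega$ \emph{tall} if $\g_T$ contains a nonzero element of the largest degree $\beta_n$, or if $n=0$. For $\theta>0$, define
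\[
\eta_\theta(T)=\delta(T)+\frac{\omega(\Omega\setminus T)}2+
\begin{cases}0&\text{if $T$ is tall},\\ \max\{\theta_n-\theta,0\}&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{thm:vanishing}
Suppose that every weight $\omega_i$ belongs to $p^{\Z}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $H^{c,g}(\widehat C_l)\ne0$, then $g+\theta_lc\ge\eta_{\theta_l}(T)$ for some $T\subset\Omega$ with $R_T\ne R$.
\item If $H^{c,g}(C_l)\ne0$, $\theta>0$ and $\theta_l\le\theta\le\theta_{l+1}$, then $g+\theta c\ge\eta_\theta(T)$ for some $T\subset\Omega$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:vanishing}}\label{sec:vanishing}

In this section all weights, and hence all $\beta_j$, belong to $p^\Z$.

\begin{lemma}\label{lem:i-ii}
For a given weighted system, part \textup{(i)} of Theorem~\ref{thm:vanishing} implies part \textup{(ii)}.
\end{lemma}

\begin{proof}
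Suppose first that $c\ge0$. By \eqref{eq:les}, either $H^{c,g}(C_0)\ne0$, or $H^{c,g}(\widehat C_j)\ne0$ for some $j\le l$. In the first case $c=0$ and $g\ge\delta(\Omega)=\eta_\theta(\Omega)$. In the second case
\[
g+\theta c\ge g+\theta_jc\ge\eta_{\theta_j}(T)\ge\eta_\theta(T)
\]
for some $T$. If $c<0$, then $H^{c,g}(C_n)=0$, so $H^{c-1,g}(\widehat C_j)\ne0$ for some $j>l$. Hence
$g+\theta c\ge g+\theta_jc\ge\eta_{\theta_j}(T)+\theta_j\ge\eta_\theta(T)$ for some $T$.
\end{proof}

For the rest of the section, let $\beta\in p^\Z$ and $\theta=p\beta/2$. We grade all complexes by
\[
\mu=g+\theta c .
\]
The differential raises $\mu$ by $\theta$, and
\[
\mu(\xi_j)=\theta-\beta_j,\qquad\mu(v_j)=p(\beta-\beta_j).
\]
Write $\inf C$ for the infimum of the values of $\mu$ in which $C$ has nonzero cohomology.

Over a perfect field $K$, write a linear form $\varphi\in\g^*$ of degree $\beta$ as $\varphi=\sum_j\nu_j^{1/p}u_j|_\g$, where $\nu_j=0$ unless $\beta_j=\beta$. Let
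\[
\K(\varphi)=\Bigl(A\otimes\Lambda,\ \sum_j\bigl(u_j\xi_j+\nu_ju_j^{p-1}\partial_j\bigr)\Bigr).
\]
This complex is graded by $\mu$, and $\K(0)$ is the usual Koszul complex.

\begin{lemma}\label{lem:koszul}
If a weighted system satisfies Theorem~\ref{thm:vanishing}\textup{(ii)}, then
\[
\inf\K(0)+\sum_{\beta_j\ge\beta}(p\beta_j-\theta)\ge\min_T\eta_\theta(T).
\]
\end{lemma}

\begin{proof}
Let $l$ be the number of $\beta_j$ smaller than $\beta$. Starting from $C_l$, pass successively to the cokernel of $v_j$ for $j\le l$, and to the kernel of $v_j$ for $j>l$. In the first case $v_j$ is injective and $\mu(v_j)\ge\theta$. In the second case $v_j$ is surjective and $\mu(v_j)\le0$. By the long exact sequences, neither operation decreases $\inf$. The final complex is $\K(0)\cdot\prod_{j>l}v_j^{-1}$, and $\mu(v_j^{-1})=p\beta_j-\theta$ for $j>l$.
\end{proof}

\begin{lemma}\label{lem:frame}
Up to graded isomorphism, $\K(\varphi)$ does not depend on the frame.
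\end{lemma}

\begin{proof}
Let $(u_j')$ be a second frame, with coefficients $\nu_j'$. Write $u_j'=\sum_iM_{ji}u_i$, where $M$ is an invertible matrix of homogeneous elements of $E$. The substitution $\xi_i=\sum_jM_{ji}\xi_j'$ turns the second differential into
\[
\sum_i(u_i\xi_i+f_i\partial_i),\qquad f_i=\sum_j\nu_j'(u_j')^{p-1}M_{ji}.
\]
Lift the entries of $M$ to the polynomial ring $K[u_1,\dots,u_n]$. There we have
\[
\sum_if_iu_i=\sum_j\nu_j'(u_j')^p=\sum_i\tilde\nu_iu_i^p,\qquad\tilde\nu_i=\sum_j\nu_j'M_{ji}^p .
\]
The syzygies of the variables are generated by the Koszul relations. Hence $f_i-\tilde\nu_iu_i^{p-1}=\sum_jW_{ij}u_j$ for an alternating matrix $W$ with $\deg W_{ij}=p\beta-\beta_i-\beta_j$. In $E$, only the constant terms of $M$ contribute to $\tilde\nu_i$, so $\tilde\nu_i=\nu_i$. Finally, $1+W_{ij}\partial_i\partial_j$ preserves $\mu$, and conjugation by it adds $W_{ij}(u_j\partial_i-u_i\partial_j)$ to the differential. Conjugating for all $i<j$ carries one differential to the other.
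\end{proof}

We now treat the case of one parameter, which is the source of the factor $1/2$ in $\eta_\theta$. The filtrations in the proof are the familiar ones for tensor products of $\mathrm{SL}_2$-modules.

\begin{lemma}\label{lem:one}
Let $R=K[t]/(t^{p^{\rho+1}})$, where $t$ is primitive and $\deg t^{p^\rho}=\beta$. Suppose that every $z_i$ is nonzero, and let $\varphi$ be the coefficient of $t^{p^\rho}$. Then $\inf\K(\varphi)\ge\omega(\Omega)/2$.
\end{lemma}

\begin{proof}
Rescale the grading so that $\deg t=1$, and thus $\theta=p^{\rho+1}/2$. Let $\gamma_m\in E$ be the coefficient of $t^m$, and use the frame $\gamma_{p^b}$, $0\le b\le\rho$. The complex can be formed with any finite graded $E$-module $V$ in place of $A$. It has differential $\sum_b\gamma_{p^b}\xi_b+\gamma_{p^\rho}^{p-1}\partial_\rho$, and depends exactly on $V$. We describe $V$ by the operator $\tau=\sum_m\gamma_mt^m$, which acts on a tensor product as $\tau\otimes\tau$.

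For $0\le m<p$ and $0\le b\le\rho$, let $V(m,b)=K[x]/(x^{m+1})$, with
\[
\tau=\sum_{i\le m}\frac{x^it^{ip^b}}{i!},\qquad\deg x^i=\Bigl(i-\frac m2\Bigr)p^b .
\]
Each $z_i$ is a nonzero multiple of some $t^{p^b}$. So $A$, with degrees lowered by $\omega(\Omega)/2$, is a tensor product of modules $V(1,b)$. We must show that the complex of such a product has $\inf\ge0$.

Write $V(m,b)\otimes V(1,b)=K[x,y]/(x^{m+1},y^2)$. For $0\le i\le m+1$, let $\epsilon_i$ be the coefficient of $s^i$ in $(1+ys)\sum_{j\le m}x^js^j/j!$. Then $\epsilon_i\epsilon_j=\binom{i+j}i\epsilon_{i+j}$, with $\epsilon_i=0$ for $i>m+1$, so the $\epsilon_i$ span a submodule. The quotient has basis $x^iy$, $i<m$, and is $V(m-1,b)$, or zero if $m=0$. If $m\le p-2$, the submodule is $V(m+1,b)$. If $m=p-1$ and $b<\rho$, then $\epsilon_1,\dots,\epsilon_{p-1}$ span a copy of $V(p-2,b)$ inside it, with quotient $V(1,b+1)$. All these identifications preserve degrees.

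Call a module \emph{basic} if it has the form $\bigotimes_{b\le\rho}V(m_b,b)$, or the form $V(p-1,\rho)\otimes V$ with $V$ arbitrary. By descending induction on $b$, the preceding paragraph shows that the tensor product of a basic module with $V(1,b)$ has a filtration with basic factors. It therefore suffices to consider basic modules. Filtering $V$ by degree, we reduce the second form to shifted copies of $V(p-1,\rho)$.

On $\bigotimes_bV(m_b,b)$, the element $\gamma_{p^b}$ acts as $x$ on the factor with index $b$. So the complex is the tensor product of the complexes $V(m_b,b)\otimes\Lambda(\xi_b)$. If $m_\rho=p-1$, the last factor is exact, and this also disposes of the second form. Otherwise the cohomology of each factor is spanned by $x^{m_b}$ and $\xi_b$, with
\[
\mu=\frac{m_bp^b}2\qquad\text{and}\qquad\mu=\frac{p^{\rho+1}-(m_b+2)p^b}2
\]
respectively. Both numbers are nonnegative, since $m_\rho+2\le p$ and $m_b+2\le p^2$.
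\end{proof}

\begin{proposition}\label{prop:fiber}
Let $\varphi\ne0$ be a linear form on $\g$ of degree $\beta$. There is a set $T\subset\Omega$ with $\varphi(\g_T)=0$ such that
\[
\inf\K(\varphi)\ge\frac{\omega(\Omega\setminus T)}2+\sum_{\beta_j'>\beta}\min\{0,\theta-\beta_j'\}+\inf\K_T(0).
\]
Here the $\beta_j'$ are the degrees of a basis of $\g/\g_T$, and $\K_T(0)$ is the Koszul complex of $R_T$.
\end{proposition}

\begin{proof}
Write $\beta=p^{k_i}\omega_i$. Let $B$ be the set of $i$ with $k_i\ge0$ and $\varphi(z_i^{p^{k_i}})\ne0$, and put $T=\Omega\setminus B$. Then $B\ne\emptyset$ and $\varphi(\g_T)=0$. Let $\rho=\max_{i\in B}k_i$. Define a linear map $\psi\colon\g\to K[t]/(t^{p^{\rho+1}})$ by
\[
\psi(z)=\varphi(z^{p^k})^{1/p^k}\,t^{p^{\rho-k}}\qquad\text{if }\deg z=\beta/p^k,\quad0\le k\le\rho,
\]
and by zero in all other degrees. It commutes with $p$th powers; in degree $\beta/p^{\rho+1}$ this follows from the maximality of $\rho$. By Lemma~\ref{lem:hopf}, $\psi$ extends to a surjection of Hopf algebras, and $\psi(z_i)\ne0$ exactly when $i\in B$.

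We choose a frame in three parts. The first consists of the coefficients of $t,t^p,\dots,t^{p^\rho}$ in $\psi$. Their restrictions to $\g$ are nonzero, have distinct degrees and vanish on $\g_T$, and the last restriction is $\varphi$. The second part completes these restrictions to a basis of $(\g/\g_T)^*$. By Lemma~\ref{lem:hopf}(iii), we may assume that $\iota$ maps both parts into $A_B$. The third part consists of homogeneous extensions to $R$ of a frame of $R_T$. By Lemma~\ref{lem:frame}, we may compute $\K(\varphi)$ in this frame.

Filter the complex by the degree in the variables $y_i$ with $i\in T$, minus the sum of $\beta_j$ over the $\xi_j$ of the third part that occur. The associated graded complex is the tensor product of $\K_T(0)$ with the complex on $A_B$ formed from the first two parts. Filter the latter by the number of $\xi_j$ of the second part. Its graded pieces are copies of the complex in Lemma~\ref{lem:one} for the elements $\psi(z_i)$, $i\in B$, multiplied by monomials in those $\xi_j$. Since $\mu(\xi_j)\ge0$ when $\beta_j\le\beta$, the K\"unneth formula gives the bound.
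\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
We use induction on $n$. By Lemma~\ref{lem:i-ii}, it suffices to prove (i), which is vacuous for $n=0$. Fix $l\ge1$, take $\beta=\beta_l$, and put
\[
J=\{j:\beta_j=\beta\},\qquad J_1=\{j\in J:j\le l\},\qquad\mathcal O=\F[v_j:j\in J_1][v_l^{-1}].
\]
Let $\K=A\otimes\Lambda\otimes\mathcal O$, with the differential obtained from $D$ by setting $v_j=0$ for $j\notin J_1$. The ring $\mathcal O$ lies in degree $\mu=0$. Thus $\K$ is a direct sum, over the classes of $\mu$ modulo $\theta$, of bounded complexes of finite free $\mathcal O$-modules.

The complex $\widehat C_l$ is the union of the subcomplexes in which the orders of the poles in the $v_j$, $j>l$, are bounded. Filter such a subcomplex by the total exponent of the $v_j$ with $j\notin J_1$. The filtration is finite in each degree $\mu$. Its graded pieces are sums of copies of $\K$, multiplied by monomials of degree at least $\sum_{j>l}(p\beta_j-\theta)$. Hence
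\begin{equation}\label{eq:step1}
\inf\widehat C_l\ge\inf\K+\sum_{j>l}(p\beta_j-\theta).
\end{equation}

We may assume that $\K$ is not exact. Apply Lemma~\ref{lem:depth} to its lowest cohomology, obtaining a prime $\mathfrak p$ of height $h$. Let $K$ be an algebraic closure of the residue field. Let $\nu_j\in K$ be the image of $v_j$ for $j\in J_1$, and put $\nu_j=0$ otherwise. The fiber over $K$ is $\K(\varphi)$, where $\varphi=\sum\nu_j^{1/p}u_j|_\g$ is nonzero because $\nu_l\ne0$. Thus
\begin{equation}\label{eq:step2}
\inf\K\ge\inf\K(\varphi)+h\theta .
\end{equation}
Take $T$ from Proposition~\ref{prop:fiber}. Then $R_T\ne R$. Let $\beta_j''$ be the degrees of a basis of $\g_T$, and let $m$ be the number of them that equal $\beta$. The condition $\varphi(\g_T)=0$ gives $m$ independent linear equations over $\F$ for $(\nu_j)_{j\in J}$. So the residue field has transcendence degree at most $|J|-m$, which means that $h+|J\setminus J_1|\ge m$. Since $p\beta-\theta=\theta$, the inequalities \eqref{eq:step1} and \eqref{eq:step2} and Proposition~\ref{prop:fiber} give
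\begin{align*}
\inf\widehat C_l\ge\frac{\omega(\Omega\setminus T)}2
&+\sum_{\beta_j'>\beta}\min\{p\beta_j'-\theta,(p-1)\beta_j'\}\\
&+\Bigl(\inf\K_T(0)+\sum_{\beta_j''\ge\beta}(p\beta_j''-\theta)\Bigr).
\end{align*}
Each term of the first sum is at least $p\beta_j'/2$. By induction and Lemma~\ref{lem:koszul}, the expression in parentheses is at least $\eta_\theta(U)$, computed in the system $R_T$, for some $U\subset T$.

If $T$ is tall, then tallness of $U$ has the same meaning in $R_T$ and in $R$, and we obtain $\inf\widehat C_l\ge\eta_\theta(U)$ in $R$. The same conclusion holds if $\beta=\beta_n$, since then $\theta_n-\theta=0$. In the remaining case some $\beta_j'$ equals $\beta_n>\beta$, so the first sum is at least $\theta_n$, and the conclusion holds again. As $R_U\ne R$, this proves (i).
\end{proof}

\section{Proof of Theorem \ref{thm:target}}\label{sec:target}

Let $S=a_1\bdot\ldots\bdot a_N$ and $L$ satisfy \eqref{eq:range}, and let $s\in\Sigma_j(S)$ for some $j\equiv L\pmod q$. Subtracting $a_1$ from every term and $La_1$ from $s$, we may assume that $a_1=0$. We may then replace $G$ by the subgroup generated by the terms, since this increases neither $d$ nor $q$, and the trivial subgroup presents no difficulty. Passing to complementary subsequences exchanges $(s,L)$ with $(\sigma(S)-s,N-L)$. So we also assume that
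\begin{equation}\label{eq:LN}
L\ge d+q/p,\qquad N-L\ge d .
\end{equation}

Let $Q\ge q$ be a power of $p$, and let $P=pQ$. Define subsets of $\{0,1\}^N$ by
\[
Z=\Bigl\{\sum_ix_ia_i=s\Bigr\},\qquad Y=\{w\equiv L\bmod Q\},\qquad Y_0=\{w\equiv L\bmod P\}.
\]
Our aim is the implication
\begin{equation}\label{eq:lift}
Z\cap Y\ne\emptyset\quad\Longrightarrow\quad Z\cap Y_0\ne\emptyset .
\end{equation}
Put $H=G\oplus C_P$ and $b_i=(a_i,1)$. These elements generate $H$. Let $\mathcal M$ be the finite set of exponent vectors $m$ with $\prod_i(X^{b_i}-1)^{m_i}\ne0$ in $\F[H]$. For a vector $\omega$ of nonnegative real numbers, put
\[
\Phi(\omega)=\frac12\sum_i\omega_i-\max_{m\in\mathcal M}\sum_i\omega_im_i .
\]
Call $\omega$ \emph{normalized} if $\max_i\omega_i=1$. In the next proof we choose an optimal weight, in the spirit of Kempf \cite{Kempf}.

\begin{proposition}\label{prop:cover}
If $\Phi(\omega)>-P/2$ for some normalized $\omega$, then there is a nonempty set $\Omega\subset[N]$ such that the subsums of $(b_i)_{i\in\Omega}$ fill the subgroup generated by these elements. Consequently, \eqref{eq:lift} holds.
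\end{proposition}

\begin{proof}
Choose a normalized $\omega$ that maximizes $\Phi$ and, subject to this, minimizes $\sum_i\omega_i$. Let $\Omega$ be its support, let $H'=\langle b_i:i\in\Omega\rangle$, and let $R$ be the system of $(b_i)_{i\in\Omega}$ with weights $\omega$. Then $\Phi(\omega)=\omega(\Omega)/2-\delta(\Omega)$.

Since $Pb_i=0$, all degrees in $\g$ are at most $Q$. For $\omega_i=1$, the nonzero element $(X^{b_i}-1)^Q=X^{(0,Q)}-1$ has a primitive leading form of degree at least $Q$. Hence this degree is $Q$, and $z_i^Q\ne0$. It follows that $\theta_n=P/2$, and that $T$ is tall exactly when it contains an index of weight $1$.

Let $T\subset\Omega$, and obtain $\omega'$ by multiplying the weights on $T$ by $1+\varepsilon$. For small $\varepsilon>0$, an $m\in\mathcal M$ that is optimal for $\omega'$ is optimal for $\omega$. We may take it to be supported on $\Omega$. Then $z^m\ne0$ in $R$, so $\sum_{i\in T}\omega_im_i\le\delta(T)$. Therefore
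\[
\Phi(\omega')\ge\Phi(\omega)+\varepsilon\bigl(\omega(T)/2-\delta(T)\bigr).
\]
If $T$ is not tall, then $\omega'$ is normalized. If $T\ne\Omega$ is tall, then $\omega'/(1+\varepsilon)$ is normalized and has a smaller sum than $\omega$. The choice of $\omega$ gives
\begin{align}
\omega(T)/2-\delta(T)&\le0&&\text{if $T$ is not tall},\label{eq:short}\\
\omega(T)/2-\delta(T)&<\Phi(\omega)&&\text{if $T\ne\Omega$ is tall}.\label{eq:tall}
\end{align}

Consider the tall set $T=\{i:\omega_i\in p^\Z\}$. Comparison of degrees gives $\g=\g_T\oplus\g_{\Omega\setminus T}$, so $\delta(\Omega)=\delta(T)+\delta(\Omega\setminus T)$. If $T\ne\Omega$, then adding \eqref{eq:tall} for $T$ and \eqref{eq:short} for its complement gives $\Phi(\omega)<\Phi(\omega)$. Thus all weights belong to $p^\Z$, and Theorem~\ref{thm:vanishing} applies.

By \eqref{eq:short}, \eqref{eq:tall} and $\Phi(\omega)>-P/2$, we have $\eta_{\theta_l}(T)+\theta_l>\delta(\Omega)$ for all $1\le l\le n$ and all $T\ne\Omega$. Hence $H^{-1,\delta(\Omega)}(\widehat C_l)=0$ for all $l$, and \eqref{eq:les} gives an injection
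\[
H^{0,\delta(\Omega)}(C_0)\longrightarrow H^{0,\delta(\Omega)}(C_n)\subset A .
\]
By \eqref{eq:H0}, the class of $\prod_j\xi_jv_j^{-1}$ is nonzero. The same complexes and maps can be formed with $E$ in place of $A$, compatibly with $\iota$. So the image of this class is $\iota(u)$ for some $u\in E$ of degree $\delta(\Omega)$. Since $\iota(u)\ne0$, there is a set $I\subset\Omega$ with $z_I\ne0$ and $\omega(I)=\delta(\Omega)$.

The product $\prod_{i\in I}(X^{b_i}-1)$ is therefore nonzero and lies in the last nonzero step of the filtration. It is annihilated by $X^{b_i}-1$ for every $i\in\Omega$, so it is a nonzero multiple of $\sum_{h\in H'}X^h$. This proves the first assertion. Since $(0,Q)\in H'$, we can change a point of $Z\cap Y$ on $\Omega$ so as to add any multiple of $(0,Q)$ to $\sum x_ib_i$. This gives \eqref{eq:lift}.
\end{proof}

From now on, $R$ and $\delta$ refer to the system of $(b_i)_{i\in[N]}$ with all weights equal to $1$. The filtration is then by powers of the augmentation ideal. A basis $(h_j)$ of $H$, with orders $q_j$, identifies $R$ with $\F[t_j]/(t_j^{q_j})$, and the component of degree one with $H/pH$. In particular, $\delta([N])=d+P-1$. Also $\theta_n=P/2$, and every nonempty set is tall.

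\begin{lemma}\label{lem:dense}
The implication \eqref{eq:lift} holds unless
\begin{equation}\label{eq:sparse}
\delta(T)+\frac{N-|T|}2>d-1+\frac q2\qquad\text{for every nonempty }T\subset[N].
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $T$ violates \eqref{eq:sparse}. Choose a basis of $H/pH$ that is adapted both to the span of the $b_i$ with $i\in T$, and to the flag formed by the images of the subgroups $\{h:p^ah=0\}$. Lifting each vector to an element of least possible order gives a basis $(h_j)$ of $H$. Let $J$ index the vectors that span the first subspace. Then $\delta(T)=\sum_{j\in J}(q_j-1)$.

Write $\F[H]=\F[\tau_j]/(\tau_j^{q_j})$ with $\tau_j=X^{h_j}-1$. Give $\tau_j$ weight $1$ for $j\in J$ and weight $1/p$ otherwise. Similarly, put $\omega_i=1$ for $i\in T$ and $\omega_i=1/p$ otherwise. For $i\in T$, the coordinates of $b_i$ outside $J$ are divisible by $p$. So for every $i$, all monomials of $X^{b_i}-1$ have weight at least $\omega_i$. No nonzero monomial has weight greater than $(1-1/p)\delta(T)+(d+P-1)/p$. Consequently,
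\begin{align*}
\Phi(\omega)&\ge\frac N2-\Bigl(1-\frac1p\Bigr)\Bigl(\delta(T)+\frac{N-|T|}2\Bigr)-\frac{d+P-1}p\\
&\ge\frac N2-d+1-\frac{(p-1)q}{2p}-Q .
\end{align*}
As $N\ge2d+q/p$, we obtain
\[
\Phi(\omega)+\frac P2\ge1+\frac{p-2}2\Bigl(Q-\frac qp\Bigr)>0,
\]
and Proposition~\ref{prop:cover} applies.
\end{proof}

Write $G=\bigoplus_{j\ge1}C_{q_j}$, and choose integer coordinates $a_{ij}$ of $a_i$ and $s_j$ of $s$. List the functions
\[
\binom{\sum_ia_{ij}x_i-s_j}{p^a}\bmod p,\qquad p^a<q_j,
\]
as $\lambda_1,\dots,\lambda_m$, and let $\beta_i\le q/p$ be the value of $p^a$ belonging to $\lambda_i$. By \eqref{eq:lucas}, their common zero set is $Z$. Thus $Z$ has the indicator function $\prod_i(1-\lambda_i^{p-1})$, of degree at most $(p-1)\sum_i\beta_i=d$.

Let $u_i\in A$ be the part of $\lambda_i$ of degree $\beta_i$, and let $\gamma_i\in A$ be the $i$th elementary symmetric polynomial. In the standard basis of $H$ we have $z_i=t_0+\sum_ja_{ij}t_j$. The coefficients of the monomials $t_j^{p^a}$ form a frame. By \eqref{eq:leading}, its image in $A$ consists, in some order, of $u_1,\dots,u_m$ and $\gamma_1,\gamma_p,\dots,\gamma_Q$. Put
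\[
\bar A=A/(\gamma_1,\gamma_p,\dots,\gamma_Q).
\]

\begin{proposition}\label{prop:H1}
Assume \eqref{eq:sparse}, and let $g_0\le d-P$. Suppose that $f_i\in\bar A$ has degree $g_0+\beta_i$, and that
\begin{equation}\label{eq:cocycle}
u_if_j=u_jf_i,\qquad u_i^{p-1}f_i=0\qquad(1\le i,j\le m).
\end{equation}
Then there is an $f\in\bar A$ of degree $g_0$ with $f_i=u_if$ for all $i$.
\end{proposition}

\begin{proof}
Put $\theta=q/2$ and $g=g_0+P-1\le d-1$. Let $l$ be the number of frame elements of degree less than $q$. By \eqref{eq:sparse}, and since $\eta_\theta(\emptyset)=(N+P-q)/2\ge d+q/2$, Theorem~\ref{thm:vanishing}(ii) gives
\begin{equation}\label{eq:H1zero}
H^{1,g}(C_l)=0 .
\end{equation}

Let $C_j'$ and $\widehat C_j'$ be the complexes formed from $\gamma_1,\gamma_p,\dots,\gamma_Q$ alone, with parameters $\theta_j'$. They belong to the system $\F[t_0]/(t_0^P)$ in which every $z_i$ equals $t_0$. In this system only $T=\emptyset$ generates a proper subalgebra. So Theorem~\ref{thm:vanishing}(i) shows that
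\[
H^{b,g'}(\widehat C_j')\ne0\quad\Longrightarrow\quad g'+\theta_j'(b+1)\ge(N+P)/2\ge d+q .
\]
Let $l'$ be the index with $\theta_{l'}'=\theta$. Using \eqref{eq:les} for $j>l'$, and then for $j\le l'$ together with \eqref{eq:H0}, we obtain:
\begin{enumerate}[label=(\alph*)]
\item $H^{b,g'}(C_{l'}')=0$ if $b<0$ and $g'+\theta b\le d-1+q$;
\item the $A$-linear map $\bar A_{g'-P+1}=H^{0,g'}(C_0')\to H^{0,g'}(C_{l'}')$ is bijective if $g'\le d-1+q/2$.
\end{enumerate}

We have $C_l=C_{l'}'\otimes W$, where $W$ is generated by the variables $\xi_i,v_i$ belonging to $u_1,\dots,u_m$. The complex $C_l$ is finite-dimensional in each bidegree. Filtering its part of internal degree $g$ by the cohomological degree $a\ge0$ in $W$ gives a convergent spectral sequence, in which $\mathsf E_1^{a,b}$ is the part of internal degree $g$ of $H^b(C_{l'}')\otimes W^a$. Every monomial of $W$ has $\mu\ge0$. Hence the groups $H^{b,g'}(C_{l'}')$ that occur in $\mathsf E_1^{a,b}$ satisfy
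\[
g'+\theta b\le d-1+(a+b)q/2 .
\]
By (a), $\mathsf E_1^{a,b}=0$ when $a+b=2$ and $b<0$. So $\mathsf E_2^{1,0}=\mathsf E_\infty^{1,0}$, which is zero by \eqref{eq:H1zero}. By (b), the map of complexes $\bar A\otimes W^a\to\mathsf E_1^{a,0}$, taken in internal degree $g_0$, is bijective for $a=0,1$. The equations \eqref{eq:cocycle} say that $\sum_if_i\xi_i$ is a cocycle in $\bar A\otimes W$. It is therefore a coboundary, as required.
\end{proof}

Define the degree of a function on $Y_0$ to be the least degree of an extension to the cube.

\begin{lemma}\label{lem:Y0}
The functions $x_I\binom{w-L}{kP}$ with $I\in\mathcal B$ and $|I|+kP\le d$ are linearly independent on $Y_0$. In degrees at most $d$, the graded algebra associated with the functions on $Y_0$ is $\bar A$.
\end{lemma}

\begin{proof}
By \eqref{eq:lucas}, a relation has the form $\sum_Ix_Ih_I((w-L)/P)=0$ with $\deg h_I\le(d-|I|)/P$. Take a largest $I$ with $h_I\ne0$. By \eqref{eq:LN} and Lemma~\ref{lem:ballot}(i), $h_I$ vanishes at all integers in $[0,(d-|I|)/P]$, a contradiction.

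Since $\binom{w-L}{p^a}$ vanishes on $Y_0$ for $p^a\le Q$, the graded algebra is a quotient of $\bar A$. If $P\nmid i$, then $\gamma_i$ is zero in $\bar A$, by \eqref{eq:lucas} and the identity $\gamma_j\gamma_k=\binom{j+k}j\gamma_{j+k}$. So Lemma~\ref{lem:ballot}(ii) shows that $\bar A$ is spanned in degrees at most $d$ by the elements $y_I\gamma_{kP}$. Their images are independent by the first assertion.
\end{proof}

\begin{lemma}\label{lem:drop}
Assume \eqref{eq:sparse} and $Z\cap Y_0=\emptyset$. Let $g_0\le d-P$ be an integer, and let $h$ be a function on $Y_0$ with $\deg(\lambda_ih)\le g_0+\beta_i$ for all $i$. Then $\deg h\le g_0$.
\end{lemma}

\begin{proof}
If $g_0<-q/p$, then every $\lambda_ih$ is zero. As the $\lambda_i$ have no common zero on $Y_0$, this gives $h=0$. We proceed by induction on $g_0$. We have
\[
\lambda_i(\lambda_jh)=\lambda_j(\lambda_ih),\qquad\lambda_i^{p-1}(\lambda_ih)=\lambda_ih,
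\]
and the degrees involved are at most $g_0+q\le d$. By Lemma~\ref{lem:Y0}, the classes $f_i$ of $\lambda_ih$ in degree $g_0+\beta_i$ satisfy \eqref{eq:cocycle}. Proposition~\ref{prop:H1} provides a function $h'$ of degree at most $g_0$ with $\deg(\lambda_i(h-h'))<g_0+\beta_i$ for all $i$. Apply the induction hypothesis to $h-h'$.
\end{proof}

We can now carry out the division described in the introduction.

\begin{proposition}\label{prop:divide}
If \eqref{eq:sparse} holds, then so does \eqref{eq:lift}.
\end{proposition}

\begin{proof}
Suppose that $Z$ meets $Y$ but not $Y_0$. Among the functions on the cube whose restriction to $Y$ is nonzero and supported in $Z$, choose one, $f$, of least degree $\nu$. The indicator function of $Z$ shows that $\nu\le d$. On $Y$, put $e=(w-L)/Q$. Then $Y_0$ is given by $p\mid e$, and $\binom{w-L}{iQ}\equiv\binom ei\pmod p$.

\emph{Step 1: division by $e$.}
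Expand $f$ as in Lemma~\ref{lem:ballot}(ii). The terms $x_I\binom{w-L}i$ with $Q\nmid i$ vanish on $Y$. Since $f$ vanishes on $Y_0$, Lemma~\ref{lem:Y0} shows that no term has $P\mid i$. Thus on $Y$, the function $f$ is a combination of terms $x_I\binom ei$ with $p\nmid i$ and $|I|+iQ\le\nu$. As $\binom ei=\frac ei\binom{e-1}{i-1}$, there is a function $f'$ with
\[
f=ef'\ \text{ on }Y,\qquad\deg f'\le\nu-Q .
\]

\emph{Step 2: the restriction of $\lambda_if'$ to $Y_0$ has degree at most $\nu-P+\beta_i$.}
The function $\lambda_if'$ vanishes on $Y\setminus Y_0$ and has degree at most $\nu'=\nu-Q+\beta_i\le d$. On $Y$, write
\[
\lambda_if'=\sum_{I\in\mathcal B,\ |I|\le\nu'}x_Ih_I(e),\qquad\deg h_I\le t_I=\Bigl\lfloor\frac{\nu'-|I|}Q\Bigr\rfloor .
\]
By \eqref{eq:LN}, we have $(t_I+1)Q\le L-|I|$ and $t_IQ\le N-L-|I|$. So the layers with $-t_I-1\le e\le t_I$ all satisfy $|I|\le w\le N-|I|$.

We claim that $h_I$ vanishes at every integer not divisible by $p$, and argue by descending induction on $|I|$. By the induction hypothesis and Lemma~\ref{lem:ballot}(i), $h_I$ vanishes at all such integers in $[-t_I-1,t_I]$. If $t_I\le p-2$, this gives $t_I+1$ consecutive zeros, so $h_I=0$. Otherwise $2t_I+2\ge p(\lfloor t_I/p\rfloor+1)$. The interval then contains $\lfloor t_I/p\rfloor+1$ consecutive members of each class modulo $p$, and the restriction of $h_I$ to a class has degree at most $\lfloor t_I/p\rfloor$. This proves the claim.

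Write $h_I(pj)=\sum_kc_{I,k}\binom jk$. The claim and \eqref{eq:lucas} give
\[
h_I(e)=\sum_kc_{I,k}\binom{e+p-1}{pk+p-1},
\]
so $c_{I,k}\ne0$ implies $pk+p-1\le t_I$. On $Y_0$, therefore, $\lambda_if'=\sum c_{I,k}x_I\binom{w-L}{kP}$, and each term has degree at most $\nu'-(p-1)Q=\nu-P+\beta_i$.

\emph{Step 3: correction on $Y_0$.}
By Step 2 and Lemma~\ref{lem:drop}, $f'$ agrees on $Y_0$ with a function $h$ of degree at most $\nu-P$. The function
\[
f''=f'-\Bigl(1-\binom{w-L}Q^{p-1}\Bigr)h
\]
has degree at most $\nu-Q$. It vanishes on $Y_0$ and equals $f/e$ on $Y\setminus Y_0$. This contradicts the minimality of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:target}]
Lemma~\ref{lem:dense} and Proposition~\ref{prop:divide} prove \eqref{eq:lift} for every power $Q\ge q$ of $p$. Its hypothesis holds for $Q=q$. Iterating until $P>N$, we find a point of $Z$ with $w=L$.

For the last assertion, put $\beta=q/p$. Let $G=C_q\oplus C_q\oplus C_\beta$, with corresponding generators $e_1,e_2,e_3$, and put $b=e_1+e_2+e_3$. Take
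\[
S=0^{[2q-\beta-2]}\bdot e_1^{[q+\beta-2]}\bdot e_2^{[q+\beta-2]}\bdot b^{[3\beta-2]},
\qquad s=(\beta-1)(e_1+e_2+b).
\]
Here $d=2q+\beta-3$, and $N=2L$ with $L=2q+2\beta-4=d+\beta-1$. Comparing coordinates, we see that a subsequence has sum $s$ exactly when it contains $e_1,e_2,b$ with multiplicities
\[
(\beta-1,\beta-1,\beta-1)\qquad\text{or}\qquad(q-1,q-1,2\beta-1).
\]
Allowing for the zeros, the first type has every length from $3\beta-3$ to $L-1$, and the second has length at least $L+1$. Since $L-q\ge3\beta-3$, we have $s\in\Sigma_{L-q}(S)\setminus\Sigma_L(S)$.
\end{proof}

\section{Proof of Theorems \ref{thm:pgroup} and \ref{thm:homocyclic}}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:pgroup}]
Put $d=\mathsf D(G)-1$, and apply Theorem~\ref{thm:target} with $L=kq$ and $j=0$. If $kq\ge d+q/p$, then \eqref{eq:range} holds for $N=kq+d$, and this gives equality in \eqref{eq:lower}. If we assume only $kq\ge d$, then \eqref{eq:range} holds for $N=kq+d+q/p$, so $\mathsf s_{kq}(G)\le kq+d+q/p$.

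The first condition is satisfied by every $k\ge\kappa+1$, and by every $k\ge\kappa$ when $q=p$. Together with the bound $\ell(G)\ge\kappa$ from \cite{GT}, this proves the statements about $\ell(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homocyclic}]
For $G=C_q^r$, the condition in Theorem~\ref{thm:pgroup} reads $(k-r)q+r\ge q/p$. It holds for $k\ge r+1$, and for $k=r$ when $q\le pr$.

The passage to general $n$ follows Han and Zhang \cite{HZ19}. Let $k\ge r+1$, let $q$ be the largest prime power dividing $n$, and write $n=qm$. Since $n$ divides the least common multiple of $1,\dots,q$, Chebyshev's estimate gives $q\gg\log n$. From a sequence over $C_n^r$ of length $(k+r)n+\mathsf s_m(C_m^r)$, we can remove successively $(k+r)q$ subsequences of length $m$ whose sums lie in $mC_n^r\cong C_q^r$. By the first part, $kq$ of these sums add up to zero. Hence
\[
(k+r)n-r\le\mathsf s_{kn}(C_n^r)\le(k+r)n+\mathsf s_m(C_m^r),
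\]
where the lower bound comes from \eqref{eq:lower} and $\mathsf D(C_n^r)\ge r(n-1)+1$. Finally, Alon and Dubiner \cite{AD} proved that $\mathsf s_m(C_m^r)=O_r(m)$, and $m=O(n/\log n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} N. Alon and M. Dubiner, \emph{A lattice point problem and additive number theory}, Combinatorica \textbf{15} (1995), 301--309.

\bibitem{Dade} E. C. Dade, \emph{Endo-permutation modules over $p$-groups, II}, Ann. of Math. \textbf{108} (1978), 317--346.

\bibitem{EGZ} P. Erd\H{o}s, A. Ginzburg and A. Ziv, \emph{Theorem in the additive number theory}, Bull. Res. Council Israel \textbf{10F} (1961), 41--43.

\bibitem{Gao} W. Gao, \emph{A combinatorial problem on finite abelian groups}, J. Number Theory \textbf{58} (1996), 100--103.

\bibitem{GHPS} W. Gao, D. Han, J. Peng and F. Sun, \emph{On zero-sum subsequences of length $k\exp(G)$}, J. Combin. Theory Ser. A \textbf{125} (2014), 240--253.

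\bibitem{GT} W. Gao and R. Thangadurai, \emph{On zero-sum sequences of prescribed length}, Aequationes Math. \textbf{72} (2006), 201--212.

\bibitem{Grynkiewicz} D. J. Grynkiewicz, \emph{A generalization of the Chevalley--Warning and Ax--Katz theorems with a view towards combinatorial number theory}, arXiv:2208.12895.

\bibitem{HZ18} D. Han and H. Zhang, \emph{On zero-sum subsequences of prescribed length}, Int. J. Number Theory \textbf{14} (2018), 167--191.

\bibitem{HZ19} D. Han and H. Zhang, \emph{On generalized Erd\H{o}s--Ginzburg--Ziv constants of $C_n^r$}, arXiv:1809.06548.

\bibitem{He} X. He, \emph{Zero-sum subsequences of length $kq$ over finite abelian $p$-groups}, arXiv:1503.06905.

\bibitem{HR} G. Heged\H{u}s and L. R\'onyai, \emph{Gr\"obner bases for complete uniform families}, J. Algebraic Combin. \textbf{17} (2003), 171--180.

\bibitem{Kempf} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

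\bibitem{Kubertin} S. Kubertin, \emph{Zero-sums of length $kq$ in $\Z_q^d$}, Acta Arith. \textbf{116} (2005), 145--152.

\bibitem{MW} H. Miller and C. Wilkerson, \emph{Vanishing lines for modules over the Steenrod algebra}, J. Pure Appl. Algebra \textbf{22} (1981), 293--307.

\bibitem{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{Olson} J. E. Olson, \emph{A combinatorial problem on finite abelian groups, I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\bibitem{Sidorenko} A. Sidorenko, \emph{On generalized Erd\H{o}s--Ginzburg--Ziv constants for $\Z_2^d$}, arXiv:1808.06555.

\bibitem{SFB} A. Suslin, E. M. Friedlander and C. P. Bendel, \emph{Support varieties for infinitesimal group schemes}, J. Amer. Math. Soc. \textbf{10} (1997), 729--759.

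\bibitem{Tate} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\bibitem{Yu} Y. Yu, \emph{The permanent rank of a matrix (part three): note on the additive basis conjecture}, arXiv:2510.01300.

\bibitem{ZZ} H. Zhang and S. Zhang, \emph{Generalized Erd\H{o}s--Ginzburg--Ziv constants for finite abelian groups of rank three}, arXiv:2610.21577.

\bibitem{AB} \emph{A proof of the Additive Basis Conjecture}, preprint (2026), arXiv:2612.28575.

\bibitem{WP} \emph{Proof of the Weighted Permanent Conjecture}, preprint (2026), arXiv:2612.29378.

\end{thebibliography}

\end{document}
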